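# Latent nested priors as random colourings: the partition law for any number of groups and consistency of the homogeneity test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camerlenghi, Dunson, Lijoi, Prünster and Rodríguez found the partition law of the latent nested process for two groups and used it to test homogeneity. We give the law for any number of groups. In the stable case, which is the one they implement, we factorise it into an ordinary stable partition and a random colouring of its clusters. This yields a distribution-free finite-sample bound on the Bayes factor. For kernel mixtures it also yields consistency of the Bayes factor under the null hypothesis, where both competing models are infinite-dimensional and both support the truth. For directly observed data, we show that the degeneracy of nested processes returns asymptotically on a dense set of alternatives.

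## 1. The model and previous results

Let $Q$ be a non-atomic probability on a Polish space $\Theta$. Let $\rho$ be a Lévy density with $\int\rho=\infty$ and $\int\min(1,s)\rho(s)\,ds<\infty$. Put
$$\psi(u)=\int_0^\infty(1-e^{-us})\rho(s)\,ds,\qquad \tau_m(u)=\int_0^\infty s^me^{-us}\rho(s)\,ds .$$

Fix $d\ge2$ and $\gamma\ge0$. Draw a partition $\pi$ of $[d]=\{1,\dots,d\}$ with probabilities $\omega(\pi)>0$. Given $\pi$, take independent completely random measures: $\mu_0$ with intensity $\gamma\rho(s)\,ds\,Q(d\theta)$, and $\mu_B$, $B\in\pi$, with intensity $\rho(s)\,ds\,Q(d\theta)$. Set
$$\tilde p_i=\frac{\mu_0+\mu_B}{(\mu_0+\mu_B)(\Theta)}\qquad(i\in B).$$
For $d=2$ this is the latent nested process of [1], and $\gamma=0$ is the nested process. Homogeneity is the event that $\pi$ is the one-block partition $\hat1$. The *stable case* is $\psi(u)=u^\sigma$ with $0<\sigma<1$.

There are $N$ items, and item $a$ belongs to group $y_a\in[d]$, which we call its *colour*. The vector $n=(n_1,\dots,n_d)$ of group sizes, all positive, is the *allocation*. Given the $\tilde p_i$, draw $\theta_a\sim\tilde p_{y_a}$ independently. Ties define a partition $\mathcal C=\{C_1,\dots,C_k\}$ of the items. Write $N_j=|C_j|$, let $A_j$ be the set of colours in $C_j$, and let $\Pi_\pi(\mathcal C\mid y)$ be the probability of $\mathcal C$ given $\pi$.

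In the mixture model we observe $Z_a\sim h(\cdot;\theta_a)$, for a kernel density $h$ on a Polish space. Let $m_\pi(z\mid y)$ be the marginal density given $\pi$, and put $m=m_{\hat1}$. The Bayes factor *against* homogeneity is $\mathrm{BF}_\pi=m_\pi/m$, with $0/0=0$.

**Known partition laws.** The main theorem of [1] (Theorem 2) gives the law of $\mathcal C$ for $d=2$, as a sum over binary labels of the unshared clusters. It shows that a tie across groups does not force homogeneity, as it does when $\gamma=0$ ([1], Theorem 1). The two-sample additive model appears in [2]. Posterior calculus for general normalised completely random vectors is developed in [3], extending [4]. A many-group partition law for a different nested prior is given in [5]. The discussion of [1], and [5], point out that the latent nested process forces shared atoms to have the same relative weights.

**Known consistency results.** No consistency theorem for the test is given in [1].

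- Beraha, Guglielmi and Quintana [6] prove consistency under the *alternative* for a related two-sample mixture prior, using the Kullback–Leibler argument of [7]. That argument does not apply under homogeneity, where both models have the Kullback–Leibler property.
- Holmes, Caron, Griffin and Stephens [8] prove consistency under both hypotheses for Pólya trees truncated at a fixed depth. They leave the untruncated case open.
- Null consistency is known for point and parametric nulls [9, 10]. General criteria such as [11] require a comparison of the prior masses of shrinking neighbourhoods.

I know of no earlier null-consistency theorem for a homogeneity Bayes factor between infinite mixture priors.

## 2. New results

### 2.1 The partition law

For $w$ in the open probability simplex of $\mathbb R^d$, write $dw=dw_1\cdots dw_{d-1}$ and $w_B=\sum_{i\in B}w_i$. Put
$$\Psi(w)=\gamma+\sum_{B\in\pi}w_B^\sigma\in[\gamma+1,\gamma+d].$$
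Define a law $\kappa_w(\cdot\mid\mathcal C)$ on colourings $y\in[d]^N$ by treating the clusters independently:

- With probability $\gamma/\Psi(w)$ a cluster has *type* $0$, and its items are coloured i.i.d. from $w$.
- With probability $w_B^\sigma/\Psi(w)$ it has *type* $B$, and its items are coloured i.i.d. from $w$ conditioned on $B$.

Let $\langle\cdot\rangle$ denote the following average over $y$: choose one of the $\binom{N-1}{d-1}$ allocations uniformly, then choose a uniform colouring with that allocation.

**Theorem 1.**

**(a)** For every $\rho$, $\gamma$ and $d$, the law of $\mathcal C$ is $\sum_\pi\omega(\pi)\Pi_\pi$, where
$$\Pi_\pi(\mathcal C\mid y)=\int_{\mathbb R_+^d}\prod_i\frac{u_i^{n_i-1}}{\Gamma(n_i)}\;e^{-\gamma\psi(u_{[d]})-\sum_B\psi(u_B)}\prod_{j=1}^k\Big[\gamma\tau_{N_j}(u_{[d]})+\sum_{B\in\pi}1_{\{A_j\subseteq B\}}\tau_{N_j}(u_B)\Big]du. \tag{1}$$

**(b)** In the stable case, $\Pi_\pi(\mathcal C\mid y)=\Phi(\mathcal C)\,b_\pi(\mathcal C,y)$. Here $\Phi(\mathcal C)=\frac{\sigma^{k-1}\Gamma(k)}{\Gamma(N)}\prod_j(1-\sigma)_{N_j-1}$ is the one-sample stable partition law. With $W\sim\mathrm{Dirichlet}(n)$,
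$$b_\pi(\mathcal C,y)=E\prod_{j=1}^k\frac{\gamma+\sum_B1_{\{A_j\subseteq B\}}W_B^{\sigma-N_j}}{\Psi(W)}=\frac{\Gamma(N)}{\prod_i\Gamma(n_i)}\int\kappa_w(y\mid\mathcal C)\frac{dw}{\prod_iw_i}. \tag{2}$$

**(c)** In the stable case, for every $N$, $\pi$, $\mathcal C$ and every set $Y$ of colourings,
$$\langle b_\pi(\mathcal C,\cdot)1_Y\rangle\le c_*\sup_w\kappa_w(Y\mid\mathcal C)^{1/2},\qquad c_*=(d-1)!\,\frac{\Gamma(\sigma/2d)^d}{\Gamma(\sigma/2)}. \tag{3}$$
For $d=2$ we also have $\langle b_\pi(\mathcal C,\cdot)\rangle\le1/\sigma$.

Part (a) follows by the established method of [2–4]. The substance lies in (b) and (c).

From now on we are in the stable case unless stated otherwise. Under every $\pi$, the distinct latent values are i.i.d. from $Q$ given $\mathcal C$. Also $b_{\hat1}=1$. Hence
$$\mathrm{BF}_\pi=\sum_{\mathcal C}\Pr(\mathcal C\mid z)\,b_\pi(\mathcal C,y), \tag{4}$$
where $\Pr(\mathcal C\mid z)$ is the posterior under homogeneity. This posterior does not involve $y$.

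So, for **any** kernel, **any** common distribution of the data and **any** $N$, the mean of $\mathrm{BF}_\pi$, averaged over allocations, is at most $c_*$. For two groups, the allocation-averaged null probability that $\mathrm{BF}_\pi\ge x$ is at most $1/(\sigma x)$.

### 2.2 Consistency for mixtures

Under every $\pi$, each $\tilde p_i$ is a normalised stable process. We call the resulting mixture model for a single group the *one-sample model*. A density is in the *KL support* if the one-sample prior charges all its Kullback–Leibler neighbourhoods.

Let $\mathcal M_r$ be the set of mixtures of at most $r$ kernels, and define
$$\alpha_r(f)=\sup_\varphi\ \inf_{g\in\mathcal M_r}\Big\|\int\varphi\,(g-f)\Big\|\le2.$$
The supremum is over measurable maps $\varphi$ into Euclidean unit balls of any finite dimension. We say that $f$ has *infinite order* if $\alpha_r(f)>0$ for all $r$.

By the definition of the weak topology, this holds whenever $f$ lies in the weak closure of no $\mathcal M_r$. For the Gaussian location–scale kernel of [1], it means exactly that **$f$ is not a finite Gaussian mixture**. Indeed, suppose elements of $\mathcal M_r$ converge weakly to $f$. Along a subsequence the weights converge, and each component with positive limiting weight converges to a Gaussian or a point mass. Point masses are excluded because $f$ is a density.

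For an i.i.d. sample of size $N$ from $f$, put $L=m(Z)/\prod_af(Z_a)$. We say that $f$ is *regular* if:

- **(R1)** $P_f(L\ge e^{-N^{1/5}})\to1$.
- **(R2)** For some $\nu>0$, the one-sample posterior mass outside the Hellinger ball of radius $N^{-1/2}(\log N)^\nu$ around $f$ tends to $0$ in probability.
- **(R3)** $\alpha_r(f)\ge\exp(-e^{o(r)})$.

A statistic $X$ tends to $0$ *for almost all allocations* if, for each $\varepsilon>0$, the average over allocations of $P(|X|>\varepsilon)$ tends to $0$. Equivalently, it tends to $0$ in probability uniformly outside a vanishing proportion of allocations. A sequence of allocations is *balanced* if $\liminf\min_i n_i/N>0$.

**Theorem 2.** Let the kernel be arbitrary. Let the groups be independent i.i.d. samples from densities $f_1,\dots,f_d$ in the KL support.

**(a)** If all $f_i$ equal a density $f$ of infinite order, then $\mathrm{BF}_\pi\to0$ for almost all allocations, for every $\pi\ne\hat1$.

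**(b)** If moreover $f$ is regular, then $\mathrm{BF}_\pi\to0$ in probability along every balanced sequence.

**(c)** If $\pi$ merges two groups with different densities, its posterior probability tends to $0$ exponentially fast, in probability, along every balanced sequence.

**(d)** Let $\gamma=0$, and let $\pi_0$ group the $f_i$ by equality. The posterior probability of $\pi_0$ tends to $1$ for almost all allocations if every $f_i$ has infinite order. It does so along every balanced sequence if every $f_i$ is regular.

Parts (a), (b) and (d) are the main new results. Part (c) adapts the argument of [6, 7]. Part (a) requires no entropy bound, smoothness assumption or contraction rate.

**Corollary 3.** Let $h(\cdot;\theta)$ be the $N(\theta,1)$ density, let $\Theta=[-K,K]$, and let $Q$ have a density bounded away from zero. Let $f=\int h(\cdot;\theta)\,G(d\theta)$. Then $f$ is in the KL support, and it is regular whenever
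$$s_r(G):=\inf_{|\Lambda|\le r}\int\operatorname{dist}(\theta,\Lambda)^2\,G(d\theta)\ge\exp(-e^{o(r)}).$$

This covers every $G$ with a nonzero absolutely continuous part, since then $s_r\ge cr^{-2}$. It also covers discrete laws such as $\sum_j2^{-j}\delta_{K/j}$.

### 2.3 Directly observed data

Suppose now that the $\theta_a$ are observed. The Bayes factor is then $\Pi_\pi/\Pi_{\hat1}$.

**Theorem 4.** Let $\gamma>0$. Let the groups be independent i.i.d. samples from discrete laws $P_1,\dots,P_d$, and let $n/N\to\lambda$ with all $\lambda_i>0$. Limits are in probability, and (a)–(c) concern the stable case.

**(a)** If the $P_i$ do not all have the same atoms, the posterior probability of homogeneity tends to $0$ exponentially fast.

**(b)** If they have the same $k<\infty$ atoms, then $b_\pi\to(\gamma/\Psi(\lambda))^k\in(0,1)$ for every $\pi\ne\hat1$, whether or not they are equal.

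**(c)** If they have the same infinite set of atoms and agree outside a finite set, the posterior probability of homogeneity tends to $1$, whether or not they are equal.

**(d)** In the Dirichlet case $\rho(s)=c_0e^{-s}/s$, with $d=2$ and $n_1=n_2$, there is a discrete law $P_1=P_2$ under which the posterior probability of homogeneity tends to $0$.

The tuples in (c) are dense in total variation among all tuples of discrete laws. To see this, take a large finite set $F$ and a discrete law $R$ with infinitely many atoms, including the points of $F$. Replace each $P_i$ by $(1-\varepsilon)P_i(\cdot\mid F)+\varepsilon R$.

Thus the degeneracy in Theorem 1 of [1] persists asymptotically for the latent nested process. Part (d) shows that null consistency depends on the Lévy intensity.

**Scope.** Hyperparameters are fixed throughout. Theorem 2 does not address null densities that are finite mixtures. Without regularity, it does not exclude exceptional allocations. For $\gamma>0$ and $d\ge3$ it gives consistency of the global test and rules out false merges, but does not claim recovery of the whole partition.

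## 3. Proof of Theorem 1

**(a)** The vector of unnormalised measures is $\sum s\,v\,\delta_\theta$. The sum runs over a Poisson process of points $(s,v,\theta)$ with intensity
$$\rho(s)\,ds\,\Big(\gamma\delta_{1_{[d]}}+\sum_B\delta_{1_B}\Big)(dv)\,Q(d\theta).$$
Let $T_i$ be the total mass of the $i$th coordinate. Given the process, the probability of $\mathcal C$ is the sum, over ordered $k$-tuples of distinct points, of $\prod_j\prod_{a\in C_j}s_jv_{j,y_a}/T_{y_a}$.

Insert $T_i^{-n_i}=\int u_i^{n_i-1}e^{-u_iT_i}du_i/\Gamma(n_i)$ and apply the multivariate Mecke formula. The Laplace functional gives the exponential in (1), and integration over the $j$th point gives the $j$th bracket.

**(b)** Here $\tau_m(u)=\sigma(1-\sigma)_{m-1}u^{\sigma-m}$. Substitute $u=sw$ in (1) and use
$$\int_0^\infty s^{k\sigma-1}e^{-s^\sigma\Psi}ds=\frac{\Gamma(k)}{\sigma\Psi^k}.$$
This gives the first expression in (2). Multiplying its $j$th factor by $\prod_{a\in C_j}w_{y_a}$ gives
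$$\frac\gamma\Psi\prod_{a\in C_j}w_{y_a}+\sum_B\frac{w_B^\sigma}\Psi\prod_{a\in C_j}\frac{w_{y_a}1_{\{y_a\in B\}}}{w_B}.$$
This is the $\kappa_w$-probability of the colours in $C_j$, which proves the second expression.

**(c)** Let $Y_n$ be the set of colourings in $Y$ with allocation $n$. By (2), the mean of $b_\pi1_Y$ over all colourings with allocation $n$ is
$$\frac{\prod_in_i}{N}\int\kappa_w(Y_n\mid\mathcal C)\frac{dw}{\prod_iw_i}. \tag{5}$$
Averaging over $n$ gives
$$\langle b_\pi1_Y\rangle=(d-1)!\int E_{\kappa_w}[R\,1_Y]\frac{dw}{\prod_iw_i},\qquad R(y)=\frac{\prod_in_i(y)}{N(N-1)\cdots(N-d+1)}. \tag{6}$$
Here $R(y)$ is the probability that $d$ items sampled without replacement have colours $1,\dots,d$ in that order. In particular $R\le n_i/N\le1$ for every $i$.

Under $\kappa_w$, an item receives colour $i\in B$ with probability $(\gamma w_i+w_B^{\sigma-1}w_i)/\Psi\le w_i^\sigma$. Therefore
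$$E_{\kappa_w}[R1_Y]\le\min\{\min_iw_i^\sigma,\ \kappa_w(Y\mid\mathcal C)\}\le\kappa_w(Y\mid\mathcal C)^{1/2}\prod_iw_i^{\sigma/2d}.$$
The Dirichlet integral now gives (3).

Finally let $d=2$ and $\pi\ne\hat1$. By (6) and (2), $\langle b_\pi\rangle$ is the average, over pairs of items, of $b_\pi$ for that pair alone with one item in each group. For a tied pair this equals $\int\gamma/\Psi\,dw\le1$. For an untied pair it is a probability divided by $\Phi=\sigma$. ∎

## 4. Three lemmas

The idea is as follows. Under the null, every group has almost the same average of any bounded feature. A random colouring of whole clusters rarely achieves this, and (3) converts that fact into a bound on the Bayes factor.

Fix a density $f$, a partition $\pi\ne\hat1$, a map $\varphi$ with $\|\varphi\|\le1$, a number $t>0$ and an integer $r\ge1$. Put $\bar\varphi=\int\varphi f$ and $q=1/(d(\gamma+d))$. We use two properties of a finite family of vectors $(v_j)$:

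- **(P1)** $\sum_j\min(\|v_j\|^2/t^2,1)\ge r$.
- **(P2)** Some $r$ of the vectors have their $2^r$ subset sums at mutual distances greater than $2t$.

Both properties ignore zero vectors and are preserved when vectors are added to the family. The first lemma is of Littlewood–Offord type.

**Lemma 5.** Let $\epsilon_j\in\{0,1\}$ be independent with $P(\epsilon_j=0)=q$. Then $P(\|\sum_j\epsilon_jv_j\|\le t)\le\beta$, where $\beta=c_qr^{-1/4}$ under (P1) and $\beta=(1-q)^r$ under (P2). The constant $c_q$ depends only on $q$.

*Proof.* Under (P2), condition on the coefficients of all the other vectors. At most one pattern of the remaining $r$ coefficients succeeds, and it has probability at most $(1-q)^r$.

For (P1) we use Esseen's inequality [12]. For independent real $X_j$ with independent copies $X_j'$,
$$P\Big(\Big|\sum_jX_j\Big|\le t\Big)\le c\Big(\sum_jE\min\{(X_j-X_j')^2/t^2,1\}\Big)^{-1/2},$$
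where $c$ is absolute.

Let $S=\sum\epsilon_jv_j$, and let $g$ be an independent standard Gaussian vector. Then $P(\|S\|\le t)\le2P(|g\cdot S|\le t)$. Discard zero vectors, and put $a_j=\min(\|v_j\|^2/t^2,1)$ and $g_j=g\cdot v_j/\|v_j\|$.

Given $g$, Esseen's inequality bounds the last probability by $\min(1,c'D^{-1/2})\le\sqrt{c'}\,D^{-1/4}$. Here $c'$ depends only on $q$, and $D=\sum_ja_j\min(g_j^2,1)$. Each $g_j$ is standard normal, so convexity of $x^{-1/4}$ gives
$$ED^{-1/4}\le\Big(\sum_ja_j\Big)^{-1/4}E\max(|g_1|^{-1/2},1).$$
The last expectation is finite. ∎

Given $(z,\mathcal C,y)$, define
$$v_j^i=\sum_{a\in C_j,\ y_a=i}(\varphi(z_a)-\bar\varphi),\qquad S^i=\sum_jv_j^i .$$
The sum $S^i$ does not depend on $\mathcal C$. In the one-sample model we drop the superscript.

Let (P) be one of the two properties, with its bound $\beta$. Let $\zeta(n)$ be the probability, *under the one-sample model* with $n$ observations, that $\|S\|\le t$ while $(v_j)$ fails (P). Define
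$$T(z,y)=\sum_{\mathcal C}\Pr(\mathcal C\mid z)\,b_\pi(\mathcal C,y)\,1\{\text{for all }i,\ \|S^i\|\le t\text{ and }(v^i_j)_j\text{ has (P)}\}.$$
By symmetry, $E_fT(Z,y)$ depends on $y$ only through its allocation.

**Lemma 6.** The average of $E_fT$ over allocations is at most $c_*\sqrt\beta$. For each allocation and all $\varepsilon,\ell>0$,
$$P_f(\mathrm{BF}_\pi>\varepsilon)\le\frac N{t^2}+P_f(L<\ell)+\frac2\varepsilon\Big(E_fT+\frac1\ell\sum_i\zeta(n_i)\Big). \tag{7}$$

*Proof.* Fix $z$ and $\mathcal C$, and let $Y$ be the set of colourings in the indicator defining $T$. By (3), the first claim follows if $\kappa_w(Y\mid\mathcal C)\le\beta$ for every $w$.

Choose a block $B$ with $w_B\ge1/d$, and a colour $i\notin B$. Each cluster has type $B$ with probability at least $q$. Its colour law is therefore $q$ times the type-$B$ law plus $1-q$ times a residual law.

Generate $y$ in two steps. First draw a provisional colouring $y'$ from the residual laws. Then recolour as type $B$ each cluster with $\epsilon_j=0$, where the $\epsilon_j$ are as in Lemma 5. This gives $v_j^i(y)=\epsilon_jv_j^i(y')$.

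If $(v^i_j(y'))_j$ fails (P), then $y\notin Y$. Otherwise Lemma 5 bounds the conditional probability that $\|S^i\|\le t$ by $\beta$. This proves the first claim.

For (7), note that $\sum_iE_f\|S^i\|^2\le N$. So the event $A=\{\max_i\|S^i\|\le t\}$ fails with probability at most $N/t^2$.

By (4), $\mathrm{BF}_\pi1_A=T+T'$, where $T'$ collects the terms in which $A$ holds and some group fails (P). Now $m(z)\Pr(\mathcal C\mid z)b_\pi(\mathcal C,y)$ is the joint density of $(z,\mathcal C)$ given $\pi$. Under that law each group follows the one-sample model. Hence
$$E_f[T'L]\le\int T'm\le\sum_i\zeta(n_i).$$
Apply Markov's inequality to $T$ and to $T'L$. ∎

The last step is the classical device, due to Schwartz [13] and Barron, for discarding events of very small model probability.

It remains to bound $\zeta$. In the one-sample model, let $\theta_j^*$ be the parameter of cluster $j$, and put $x_j=\int\varphi\,h(\cdot;\theta^*_j)-\bar\varphi$.

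**Lemma 7.** Let $0<\eta<1$, let $p\ge1$ be an integer, and suppose $J:=\lceil2p(e/\eta)^{1/(1-\sigma)}\rceil\le\eta^2n$. In the one-sample model with $n$ observations, with probability at least $1-3e^{-p}$, there is a set $\mathcal J$ of at most $J$ clusters such that
$$\sum_{j\notin\mathcal J}N_j\le2\eta n,\qquad\sum_{j\in\mathcal J}\|v_j-N_jx_j\|\le2\sqrt{Jn}\le 2\eta n. \tag{8}$$

*Proof.* The normalised stable process has a stick-breaking representation with independent $V_j\sim\mathrm{Beta}(1-\sigma,j\sigma)$ [14]. The mass $U=\prod_{j\le J}(1-V_j)$ beyond the first $J$ atoms satisfies
$$EU^p=\prod_{j\le J}\prod_{l=0}^{p-1}\Big(1-\frac{1-\sigma}{j\sigma+1-\sigma+l}\Big)\le\exp\Big(-p(1-\sigma)\sum_{j\le J}\frac1{j+p}\Big)\le\Big(\frac{2p}J\Big)^{p(1-\sigma)}\le\Big(\frac\eta e\Big)^p.$$
Thus $P(U>\eta)\le e^{-p}$.

Let $\mathcal J$ consist of the occupied atoms among the first $J$. When $U\le\eta$, Hoeffding's inequality shows that the first bound in (8) fails with probability at most $e^{-2\eta^2n}\le e^{-p}$.

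Given all latent variables, the second sum in (8) has mean at most $\sum_{\mathcal J}\sqrt{N_j}\le\sqrt{Jn}$. Changing one observation changes it by at most $2$. By McDiarmid's inequality, it exceeds $2\sqrt{Jn}$ with probability at most $e^{-J/2}\le e^{-p}$. ∎

## 5. Proof of Theorem 2

For a given $r$, put $\alpha=\alpha_r(f)/2$ and $\eta=\alpha/32$. By the definition of $\alpha_r$, we can choose $\varphi$ so that
$$\text{every convex combination of at most $r$ of the $x_j$ has norm at least }\alpha. \tag{9}$$
We will also use $\|v_j\|\le2N_j$.

### Part (a)

Fix $r$, $M\ge1$ and $\delta\in(0,1)$. Use (P1) with $t=M\sqrt N$. Take $p=\lfloor cN\rfloor$, with $c>0$ so small that $J\le\eta^2\delta^2N/(rM^2)$ for large $N$. We claim that $\zeta(n)\le3e^{-p}$ for all $n\in[\delta N,N]$ once $N$ is large.

By Lemma 7, it suffices to derive a contradiction from (8), $\|S\|\le t$ and the failure of (P1). Let $\mathcal I=\{j\in\mathcal J:\|v_j\|>t\}$. Then $|\mathcal I|<r$, and Cauchy–Schwarz gives
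$$\sum_{\mathcal J\setminus\mathcal I}\|v_j\|\le t\sqrt{Jr}\le\eta n.$$
Since each $\|x_j\|\ge\alpha$, (8) implies $\alpha\sum_{\mathcal J\setminus\mathcal I}N_j\le3\eta n$. Hence $\sum_{\mathcal I}N_j\ge n(1-2\eta-3\eta/\alpha)$.

On the other hand, (9) and (8) give
$$\alpha\sum_{\mathcal I}N_j\le\Big\|\sum_{\mathcal I}N_jx_j\Big\|\le t+4\eta n+\eta n+2\eta n\le8\eta n .$$
Together these bounds give $\alpha\le11\eta+2\alpha\eta\le15\eta$, which is false. The claim follows.

Take $\ell=e^{-p/2}$ in (7). Schwartz's lemma [13] states that $e^{c'N}L\to\infty$ almost surely, for every $c'>0$, when $f$ is in the KL support. So $P_f(L<\ell)\to0$.

The proportion of allocations with $\min_in_i<\delta N$ is asymptotically at most $d^2\delta$. Lemma 6 therefore gives
$$\limsup_N\ \operatorname{avg}_nP_f(\mathrm{BF}_\pi>\varepsilon)\le d^2\delta+M^{-2}+\frac2\varepsilon c_*\sqrt{c_q}\,r^{-1/8}.$$
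Let $r,M\to\infty$ and $\delta\to0$. ∎

### Part (b)

**Step 1: a rate for the average.** By (R3) and a diagonal argument, there are integers $r=r_N$ with $r/\log\log N\to\infty$ and $\alpha\ge N^{-o(1)}$. Use (P2) with $t=N^{3/5}$, and take $p=\lceil2N^{1/5}\rceil$. Then $J=N^{1/5+o(1)}$.

Fix $\delta>0$. We again show that $\zeta(n)\le3e^{-p}$ for $n\in[\delta N,N]$ and large $N$. Assume (8) and $\|S\|\le t$.

Call $j\in\mathcal J$ *heavy* if $N_j\ge\eta n/J$. Heavy clusters cover all but at most $3\eta n$ items, so
$$\Big\|\sum_{\text{heavy}}N_jx_j\Big\|\le t+6\eta n+2\sqrt{Jn}\le7\eta n.$$
Their size-weighted mean $\bar x$ therefore satisfies $\|\bar x\|\le7\eta/(1-3\eta)<\alpha/3$.

Choose heavy clusters successively, each with $x_j$ at distance more than $\alpha/4$ from the span of those already chosen. Suppose this stops after $s<r$ choices. Then every heavy $x_j$ is within $\alpha/4$ of an $s$-dimensional subspace.

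By Carathéodory's theorem, the projection of $\bar x$ onto that subspace is a convex combination of at most $s+1\le r$ projected heavy vectors. The same combination of the unprojected vectors has norm at most $\alpha/3+\alpha/4<\alpha$. This contradicts (9).

So $r$ clusters can be chosen. Compare two different subset sums of their vectors $v_j$, and consider the last chosen cluster on which the subsets differ. The distance between the sums is at least
$$\frac{\eta n}J\cdot\frac\alpha4-2\sqrt{Jn}\ \ge\ N^{4/5-o(1)}-N^{3/5+o(1)}>2t.$$
Thus (P2) holds, and the bound on $\zeta$ follows.

Now take $\ell=e^{-N^{1/5}}$ in Lemma 6 and use (R1). Uniformly over allocations with $\min_in_i\ge\delta N$,
$$P_f(\mathrm{BF}_\pi>\varepsilon)\le o(1)+\frac2\varepsilon E_fT. \tag{10}$$
Moreover,
$$\operatorname{avg}_nE_fT\le c_*(1-q)^{r/2}=o\big((\log N)^{-A}\big)\quad\text{for every }A>0. \tag{11}$$

**Step 2: passing to a prescribed allocation.** Let $n=n(N)$ be balanced. Put $\Delta=\lfloor N/(\log N)^{2\nu+1}\rfloor$ and $N'=N-\Delta$.

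For large $N$, exactly $\binom{\Delta+d-1}{d-1}$ allocations $n'$ of $N'$ satisfy $n'\le n$ coordinatewise. They are uniformly balanced, and they form a proportion at least $(\Delta/N)^{d-1}$ of all allocations of $N'$. By (11) at sample size $N'$, we can choose one of them deterministically with $E_fT\to0$.

Keep the first $n_i'$ observations of group $i$, and use primes for quantities computed from this subsample. By (10), $\mathrm{BF}'_\pi\to0$ in probability. With $L_\pi=m_\pi/\prod_af(Z_a)$,
$$\mathrm{BF}_\pi=\mathrm{BF}'_\pi\cdot\frac{L_\pi}{L'_\pi}\cdot\frac{L'}{L}.$$
If $L'_\pi=0$, then $L_\pi=0$ almost surely and there is nothing to prove. Otherwise the middle factor has conditional mean at most $1$, so it is bounded in probability.

The ratio $L/L'$ is the one-sample predictive density of the $\Delta$ omitted observations divided by their true density. Squared Hellinger distance is subadditive over products. By (R2), the total variation distance between these two laws is therefore at most
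$$o_P(1)+O\big(\sqrt{\Delta/N}\,(\log N)^\nu\big)=o_P(1).$$
The conditional probability that $L/L'<1/2$ is at most twice this distance. Hence $L'/L$ is bounded in probability, and $\mathrm{BF}_\pi\to0$. ∎

### Part (c)

Now put $L_\pi=m_\pi/\prod_af_{y_a}(Z_a)$, and let $\pi^*$ be the partition into singletons.

Under $\pi^*$, with positive probability, each normalised $\mu_{\{i\}}$ gives a mixture within KL divergence $\varepsilon$ of $f_i$. Given these measures, the event $\mu_0(\Theta)\le\varepsilon\min_i\mu_{\{i\}}(\Theta)$ has positive probability. On it, $\tilde p_i\ge(1+\varepsilon)^{-1}\mu_{\{i\}}/\mu_{\{i\}}(\Theta)$, so all $d$ divergences are at most $2\varepsilon$.

Restrict the prior to this event, and apply Jensen's inequality and the law of large numbers. This shows that $P(L_{\pi^*}\ge e^{-cN})\to1$ for every $c>0$.

Suppose $\pi$ merges $i$ and $i'$, and choose a set $E$ with $\int_Ef_i\ne\int_Ef_{i'}$. Let $D$ be the event that the two empirical frequencies of $E$ differ by more than half this gap. Its true probability tends to $1$. Its model probability given $\pi$ is at most $4e^{-c'N}$ for some $c'>0$, by Hoeffding's inequality.

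Thus $E[L_\pi1_D]\le4e^{-c'N}$. By Markov's inequality, $L_\pi/L_{\pi^*}$ is exponentially small with probability tending to $1$. ∎

### Part (d)

Part (c) handles every $\pi$ that does not refine $\pi_0$. It applies in both modes, because convergence along all balanced sequences implies convergence for almost all allocations.

When $\gamma=0$, $m_\pi$ is a product of one-sample marginals over the blocks of $\pi$. If $\pi$ strictly refines $\pi_0$, then $m_\pi/m_{\pi_0}$ is a product of null Bayes factors, one for each block of $\pi_0$ that is split. Each tends to $0$ by (a) or (b).

To apply (a), note that given the sizes outside a block, a uniform allocation is uniform within that block. The total size of the block tends to infinity in probability. ∎

## 6. Proof of Corollary 3

Write $f_P=\int h(\cdot;\theta)P(d\theta)$. We use two facts from [15, Section 3]. Every such density is within $L^1$-distance $\varepsilon$ of one with $O(\log(1/\varepsilon))$ atoms in $[-K,K]$. Also, the class has Hellinger metric entropy $O(\log^2(1/\varepsilon))$.

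**Prior mass.** Approximate $f$ within $N^{-3}$ using $J=O(\log N)$ atoms. Write their weights in stick-breaking form, with last fraction $1$.

Suppose the first $J$ fractions and locations of the random $P$ are each within $N^{-3}$ of these values. Coupling the successive stick-breaking choices gives $\|f_P-f\|_1=O(JN^{-3})\le N^{-2}$.

For $j\le J$, the $\mathrm{Beta}(1-\sigma,j\sigma)$ density is at least $c(1-v)^J$. So each of the $2J$ independent constraints has probability at least $e^{-O(J\log N)}$. Hence
$$\text{the prior mass of }\{\|f_P-f\|_1\le N^{-2}\}\text{ is at least }e^{-O(\log^3N)}. \tag{12}$$
Since $|\log(f/f_P)(x)|\le2K|x|+K^2$, convergence in $L^1$ implies convergence in KL divergence within this class. So $f$ is in the KL support.

**(R1) and (R2).** Condition the prior on the event in (12). The resulting marginal density is within $L^1$-distance $1/N$ of $f^{\otimes N}$. Thus $L\ge e^{-O(\log^3N)}$ with probability tending to $1$, which gives (R1).

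By the entropy bound and [16, Theorem 7.1], there are tests of $f$ against the mixtures outside the Hellinger ball of radius $N^{-1/2}\log^2N$, with both errors at most $e^{-c\log^4N}$. When the test accepts, the posterior numerator for that set has expectation at most $e^{-c\log^4N}$. The lower bound on $L$ now gives (R2) with $\nu=2$.

**(R3).** Let $P$ have atoms among $\theta_1,\dots,\theta_r$, and put
$$u(\theta)=\prod_{j=1}^r|e^{\mathrm i\theta/K}-e^{\mathrm i\theta_j/K}|^2.$$
Then $\int u\,dP=0$. Each factor is at least $(\theta-\theta_j)^2/4K^2$, so Jensen's inequality gives $\int u\,dG\ge(s_r/4K^2)^r$.

The function $u$ is a trigonometric polynomial of degree $r$ in $\theta/K$, and its coefficients have absolute sum at most $4^r$. Hence, for some $0\le l\le r$,
$$\Big|\int e^{\mathrm il\theta/K}\,d(P-G)\Big|\ge(s_r/16K^2)^r.$$
Taking $\varphi(x)=(r+1)^{-1/2}(e^{\mathrm ilx/K})_{l=0}^r\in\mathbb C^{r+1}$ gives
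$$\alpha_r(f)\ge(r+1)^{-1/2}e^{-r^2/2K^2}(s_r/16K^2)^r\ge\exp(-e^{o(r)}).\qquad∎$$

## 7. Proof of Theorem 4

**(a)** Let $x$ be an atom of some $P_i$ but not of $P_l$. Take $\pi=\{B,\{l\}\}$ with $B=[d]\setminus\{l\}$.

With probability tending to $1$, the cluster of $x$ has size at least $cN$, and all its colours lie in $B$. On the event $W_B\le1-\lambda_l/2$, whose probability tends to $1$, its factor in (2) grows exponentially. Every other factor is at least $\gamma/(\gamma+d)$. Since $k=o_P(N)$ for discrete laws, $b_\pi$ grows exponentially.

**(b)** With probability tending to $1$, all $k$ atoms are seen in every group. Then $b_\pi=E(\gamma/\Psi(W))^k$, and $W\to\lambda$ in probability.

**(c)** First let all $P_i$ be equal. We may then take $y$ to be a uniform colouring with allocation $n$, independent of the pooled sample.

Fix $M$ and the first $r$ atoms in an enumeration, and call their clusters $C_1,\dots,C_r$. With probability tending to $1$ they are all present and $N_1\ge cN$, with $c$ independent of $r$. We work on this event.

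Let $\xi$ be the vector of colour counts in $C_1$. Let $Y_n$ be the set of colourings with allocation $n$ such that each of the $r$ clusters contains every colour and
$$\|\xi-N_1n/N\|\le M\sqrt N. \tag{13}$$
By Chebyshev's inequality, $P(y\notin Y_n)\le M^{-2}+o(1)$.

Under $\kappa_w$, with $\pi\ne\hat1$, membership in $Y_n$ forces all $r$ clusters to have type $0$. Given the colours outside $C_1$, the allocation determines $\xi$. Therefore
$$\kappa_w(Y_n\mid\mathcal C)\le\Big(\frac\gamma{\gamma+1}\Big)^r\max_{\xi\text{ satisfying (13)}}\mathrm{Mult}(\xi;N_1,w).$$
For such $\xi$, put $\hat w=(\xi-\mathbf 1)/(N_1-d)$, which is within $O(N^{-1/2})$ of $n/N$. Stirling's formula and Pinsker's inequality give
$$\frac{\mathrm{Mult}(\xi;N_1,w)}{\prod_iw_i}\le c_1\mathrm{Mult}(\xi-\mathbf 1;N_1-d,w)\le c_2N^{-(d-1)/2}e^{-(N_1-d)\|w-\hat w\|^2/2}.$$
The maximum over $\xi$ thus has integral $O(N^{-(d-1)})$. By (5),
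$$E[b_\pi1_{Y_n}\mid\mathcal C]\le c_M\Big(\frac\gamma{\gamma+1}\Big)^r,$$
with $c_M$ independent of $r$. Apply Markov's inequality, and let $N$, then $r$, then $M$ tend to infinity. This gives $b_\pi\to0$.

Now let the $P_i$ agree outside a finite set $F$ of common atoms, so that they give $F$ the same mass. Replace each observation in $F$ by an independent draw from $P_1(\cdot\mid F)$. The result is a homogeneous sample from $P_1$.

With probability tending to $1$, every point of $F$ appears in every group in both samples. Each such point then contributes the factor $\gamma/\Psi(W)$ to (2), whatever its frequency. So the two samples have the same $b_\pi$.

**(d)** Let $P_1=P_2$ have masses proportional to $j^{-1/a}$, where $0<a<1$. Let $k_1$ be the number of singleton clusters. By Karlin's theorem [17], $k/N^a$ tends to a positive constant and $k_1/k\to a$.

Here $\psi(u)=c_0\log(1+u)$ and $\tau_m(u)=c_0\Gamma(m)(1+u)^{-m}$. The law $\Pi_{\hat1}$ is Ewens' formula with parameter $c_0(1+\gamma)$. Substituting $u=sw$ in (1) gives, for $\pi\neq\hat1$,
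$$\frac{\Pi_\pi}{\Pi_{\hat1}}=\frac{(c_0(1+\gamma))_N}{\Gamma(N)}\,E\int_0^\infty\frac{s^{N-1}(1+s)^{-N-c_0\gamma}}{\prod_i(1+sW_i)^{c_0}}\prod_j\frac{\gamma+\sum_i1_{\{A_j=\{i\}\}}\big(\frac{1+s}{1+sW_i}\big)^{N_j}}{\gamma+1}\,ds .$$
Restrict to $s\in[N,2N]$ and $W_1\in[0.4,0.6]$. For $N\ge5$ we then have $(1+s)/(1+sW_i)\ge3/2$. Hence, for some constant $c$,
$$\frac{\Pi_\pi}{\Pi_{\hat1}}\ge N^{-c}\Big(\frac{\gamma+3/2}{\gamma+1}\Big)^{k_1}\Big(\frac\gamma{\gamma+1}\Big)^{k-k_1}.$$
This tends to infinity when $a$ is close enough to $1$. ∎

## References

1. F. Camerlenghi, D. B. Dunson, A. Lijoi, I. Prünster, A. Rodríguez. Latent nested nonparametric priors (with discussion). *Bayesian Anal.* 14 (2019), 1303–1356. arXiv:1801.05048.
2. A. Lijoi, B. Nipoti, I. Prünster. Bayesian inference with dependent normalized completely random measures. *Bernoulli* 20 (2014).
3. M. Catalano, C. Del Sole. Hierarchical random measures without tables. arXiv:2505.02653.
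4. L. F. James, A. Lijoi, I. Prünster. Posterior analysis for normalized random measures with independent increments. *Scand. J. Stat.* 36 (2009).
5. A. Lijoi, I. Prünster, G. Rebaudo. Flexible clustering via hidden hierarchical Dirichlet priors. *Scand. J. Stat.* 50 (2023). arXiv:2201.06994.
6. M. Beraha, A. Guglielmi, F. A. Quintana. The semi-hierarchical Dirichlet process and its application to clustering homogeneous distributions. *Bayesian Anal.* 16 (2021). arXiv:2005.10287.
7. S. Walker, P. Damien, P. Lenk. On priors with a Kullback–Leibler property. *J. Amer. Statist. Assoc.* 99 (2004).
8. C. C. Holmes, F. Caron, J. E. Griffin, D. A. Stephens. Two-sample Bayesian nonparametric hypothesis testing. *Bayesian Anal.* 10 (2015). arXiv:0910.5060.
9. S. C. Dass, J. Lee. A note on the consistency of Bayes factors for testing point null versus non-parametric alternatives. *J. Statist. Plann. Inference* 119 (2004).
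10. A. Hairault, C. P. Robert, J. Rousseau. Evidence estimation in finite and infinite mixture models and applications. arXiv:2205.05416.
11. S. Ghosal, J. Lember, A. van der Vaart. Nonparametric Bayesian model selection and averaging. *Electron. J. Stat.* 2 (2008).
12. C.-G. Esseen. On the concentration function of a sum of independent random variables. *Z. Wahrsch. Verw. Gebiete* 9 (1968).
13. L. Schwartz. On Bayes procedures. *Z. Wahrsch. Verw. Gebiete* 4 (1965).
14. J. Pitman, M. Yor. The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. *Ann. Probab.* 25 (1997).
15. S. Ghosal, A. van der Vaart. Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. *Ann. Statist.* 29 (2001).
16. S. Ghosal, J. K. Ghosh, A. van der Vaart. Convergence rates of posterior distributions. *Ann. Statist.* 28 (2000).
17. S. Karlin. Central limit theorems for certain infinite urn schemes. *J. Math. Mech.* 17 (1967).
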